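\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\uu}{\mathscr U}
\newcommand{\bmot}{\otimes_R^b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakg}{\mathfrak g}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
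\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Antipodes of post-Hopf algebroids]{Antipodes of post-Hopf algebroids, post-Lie-Rinehart algebras and divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when the universal enveloping algebra of a post-Lie-Rinehart algebra, which is known to be a weak post-Hopf algebroid, is a post-Hopf algebroid. With no finiteness or projectivity assumption, its antipodes are in bijection with the flat divergences taking values in the ideal generated by the anchor. In particular, there is exactly one antipode if and only if the anchor is zero. A post-Lie algebroid whose anchor vanishes nowhere has a canonical antipode, while every manifold of positive dimension carries, in each rank at least two, a post-Lie algebroid with no antipode. In contrast, we construct an invertible braiding operator on the Grossman-Larson bialgebroid of every post-Lie-Rinehart algebra. An application to divergence-free numerical flows is included.
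\end{abstract}

\subjclass[2020]{16T05, 16T25, 17B35, 17B38, 53D17}
\keywords{post-Hopf algebroid, post-Lie-Rinehart algebra, antipode, divergence, braiding operator}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

This paper has two aims. One is to decide when the universal enveloping algebra of a post-Lie-Rinehart algebra is a post-Hopf algebroid, and to find all its antipodes. The other is to construct its braiding operator whether or not an antipode exists.

\subsection{Post-Lie-Rinehart algebras and post-Hopf algebroids}

Post-Lie algebras go back to Vallette \cite{Val}. Munthe-Kaas and Lundervold \cite{ML} related them to flat connections with parallel torsion and defined post-Lie algebroids. By the method of Oudom and Guin \cite{OG}, a post-Lie product extends to the enveloping algebra \cite{ELM}. The result is a post-Hopf algebra in the sense of Li, Sheng and Tang \cite{LST}, and it gives a solution of the Yang-Baxter equation.

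Busnot Laurent, Li and Sheng \cite{BLS} carried this theory over to a commutative base algebra $R$. Their main theorem \cite[Theorem~3.20]{BLS} says that the enveloping algebra $\uu_R(L)$ of a post-Lie-Rinehart algebra $L$ is a \emph{weak} post-Hopf algebroid. A post-Hopf algebroid has, in addition, an antipode $\theta$ for the Grossman-Larson product, and $\theta$ enters their construction of a braiding operator. They obtain $\theta$ when $L=R\otimes\frakg$ comes from an action of a post-Lie algebra $\frakg$ \cite[Corollary~3.22]{BLS}, and they raise the problem of its uniqueness \cite[Remark~2.17]{BLS}. Free tracial post-Lie-Rinehart algebras have since been described by planar aromatic trees \cite{Ra,BMV}.

\subsection{Antipodes on enveloping algebras}

There are three inequivalent notions of Hopf algebroid in common use, due to Lu \cite{Lu}, Schauenburg \cite{Sch}, and B\"ohm and Szlach\'anyi \cite{BS}. Post-Hopf algebroids are modelled on Lu's.

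The enveloping algebra of a Lie-Rinehart algebra always satisfies Schauenburg's definition \cite{KK}. Kowalzig and Posthuma \cite[Proposition~3.11]{KP} showed that its antipodes in the sense of B\"ohm and Szlach\'anyi come from flat right connections on $R$ \cite{Hu}, which up to a sign are flat divergences \cite{GMM}. This is the closest earlier result to ours, and the formula for $\theta$ used below is theirs. Flat right connections exist for every smooth Lie algebroid \cite{ELW}. Kr\"ahmer and Rovi \cite{KR} found a Lie-Rinehart algebra without one; see also \cite{Ro}. Their example is not projective over $R$, and with the zero product it is a post-Lie-Rinehart algebra. So an obstruction is to be expected for singular modules.

These results do not settle the question for Lu's axioms, even for algebroids. Indeed, an antipode in the sense of \cite{BS} may violate Lu's axioms \cite[Example~4.9]{BS}, and a post-Hopf algebroid must satisfy one more identity.

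\subsection{Main results and outline of the paper}

Let $L$ be any post-Lie-Rinehart algebra over $R$, and let $I\subseteq R$ be the ideal spanned by the elements $x(f)$ with $x\in L$ and $f\in R$. Our main result (Theorem~\ref{thm:main}) is that the formula $\theta(x)=-x-D(x)$ gives a bijection
\[
\{\text{antipodes of }\uu_R(L)\}\longleftrightarrow\{\text{flat divergences }D\text{ on }L\text{ with }D(L)\subseteq I\}.
\]
The new points are that the condition $D(L)\subseteq I$ is necessary, and that no further condition arises in higher degree. The bijection answers the uniqueness problem in the negative: there is exactly one antipode if and only if the anchor is zero (Corollary~\ref{coro:unique}). For projective $L$, existence is governed by one class in $H^2(L_\rhd;I)$ (Theorem~\ref{thm:obstruction}).

One would like to delete the word ``weak'' from \cite[Theorem~3.20]{BLS} at least for post-Lie algebroids. We show that this can be done when the anchor vanishes nowhere (Theorem~\ref{thm:algebroid}), but not in general, and we find the exact range (Theorem~\ref{thm:range}). The statement holds for all post-Lie algebroids of rank $n$ on a given manifold of dimension $d$ if and only if $n\leq1$ or $d=0$. On a smooth affine variety, it holds if and only if $n\leq 1$ or $d\leq1$. The braiding operator, however, needs no hypothesis. It exists for every $L$, is invertible and satisfies the braid equation (Theorem~\ref{thm:uea-braiding}).

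In Section~\ref{sec:hopf}, we recall post-Hopf algebroids and construct braiding operators without antipodes. In Section~\ref{sec:uea}, we classify the antipodes of $\uu_R(L)$ and give existence criteria. Section~\ref{sec:algebroid} treats post-Lie algebroids and contains the counterexamples of finite rank. In Section~\ref{sec:app}, we apply the antipode to numerical flows.

\vspace{0.1cm}
\noindent{\bf Convention.}
Throughout, $\bk$ is a field of characteristic $0$ and $R$ is a commutative unital $\bk$-algebra. Unadorned tensor products and linear maps are over $\bk$. The results that we quote from \cite{BLS} make no use of its standing assumption that $\bk$ is algebraically closed. Manifolds are connected and second countable, and for them $\bk=\mathbb R$.

\section{Post-Hopf algebroids}\label{sec:hopf}

In this section, we fix the definitions, with attention to the meaning of the antipode axioms. Then we show that the bijectivity of one canonical map is enough to produce a braiding operator.

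\subsection{Weak post-Hopf algebroids and antipodes}

\begin{defn}[{\cite[Definition~2.11]{BLS}}]\label{defn:weak}
A {\bf weak post-Hopf algebroid} over $R$ is a cocommutative Hopf algebra $(H,\cdot,\Delta,\varepsilon,S)$ in the category of $R$-modules, together with a $\bk$-bilinear product $\rhd$ such that
\begin{gather*}
\Delta(u\rhd v)=(u_1\rhd v_1)\otimes_R(u_2\rhd v_2),\qquad \varepsilon(u\rhd v)=u\rhd\varepsilon(v),\\
u\rhd1=\varepsilon(u),\qquad 1\rhd u=u,\qquad fu\rhd v=f(u\rhd v),\\
u\rhd vw=(u_1\rhd v)(u_2\rhd w),\qquad u\rhd(v\rhd w)=\big(u_1(u_2\rhd v)\big)\rhd w
\end{gather*}
for $f\in R$ and $u,v,w\in H$. Here $\Delta(u)=u_1\otimes_Ru_2$, and $R$ is identified with $R1\subseteq H$.
\end{defn}

By \cite[Theorem~2.13]{BLS}, the {\bf Grossman-Larson product} $u*v=u_1(u_2\rhd v)$ turns $H$ into a bialgebroid $H_\rhd$ over $R$. That is, $*$ is associative with unit $1$, $f*u=fu$, and
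\begin{gather}
u_1*f\otimes_Ru_2=u_1\otimes_Ru_2*f,\label{eq:takeuchi}\\
\Delta(u*v)=u_1*v_1\otimes_Ru_2*v_2,\qquad \varepsilon(u*v)=\varepsilon(u*\varepsilon(v)).\label{eq:bialg}
\end{gather}
The product $\rhd$ makes $H$ a left $H_\rhd$-module with $R$ as a submodule. We write $u(f)=u\rhd f$, so that $u*f=u_1(f)u_2$ and $\varepsilon(u*f)=u(f)$. By Eq.~\eqref{eq:takeuchi}, the tensor product $M\otimes_RN$ of two left $H_\rhd$-modules is a module under the diagonal action $u\cdot(m\otimes n)=u_1m\otimes u_2n$.

Let $\pi:H\otimes H\to H\otimes_RH$ be the projection. An element of $\pi^{-1}(\Delta(u))$ is called a {\bf representative} of $\Delta(u)$, and is written $u'\otimes u''$ with the sum understood.

\begin{defn}[{\cite[Definition~2.16]{BLS}}]\label{defn:antipode}
An {\bf antipode} of a weak post-Hopf algebroid $H$ is an algebra anti-automorphism $\theta$ of $H_\rhd$ with $\theta|_R=\id$ such that
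\begin{align}
\theta(u_1)*u_2&=\varepsilon(\theta(u)),\label{eq:A1}\\
u'*\theta(u'')&=\varepsilon(u),\label{eq:A2}\\
\theta(u')\otimes_R\theta(u'')&=\Delta(\theta(u))\label{eq:A3}
\end{align}
for all $u\in H$, where $u'\otimes u''=\gamma\Delta(u)$ for some linear section $\gamma$ of $\pi$. We call $H$ a {\bf post-Hopf algebroid} if it has an antipode.
\end{defn}

\begin{remark}\label{rem:reading}
The left side of Eq.~\eqref{eq:A1} is independent of the representative. Those of Eqs.~\eqref{eq:A2} and \eqref{eq:A3} are not. The section $\gamma$ is part of Lu's definition \cite{Lu}, which \cite{BLS} adopts, but it is not displayed there. Some choice is unavoidable. If Eq.~\eqref{eq:A2} held for all representatives, then adding $fa\otimes1-a\otimes f$ to one of them would give $f*a=a*f$ for all $a$ and $f$. This would exclude every example in \cite{BLS} with a nontrivial action on $R$. Theorem~\ref{thm:main} shows that, for enveloping algebras, it does not matter whether representatives are chosen by a section or one element at a time. The condition $\theta|_R=\id$ is one of Lu's axioms, and is derived in the proof of \cite[Lemma~2.18]{BLS}.
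\end{remark}

\subsection{Braiding operators without antipodes}

For a left $H_\rhd$-module $M$, let $H_\rhd\bmot M$ be the tensor product in which $u*f\otimes m=u\otimes fm$. Put $P=H_\rhd\bmot H_\rhd$ and let $\mu:P\to H_\rhd$ be the product $*$. By Eq.~\eqref{eq:takeuchi}, there are well-defined left $R$-linear maps
\begin{align*}
\Delta_P&:P\to P\otimes_RP,&u\otimes v&\mapsto(u_1\otimes v_1)\otimes_R(u_2\otimes v_2),\\
J_M&:H_\rhd\bmot M\to H\otimes_RM,&u\otimes m&\mapsto u_1\otimes_Ru_2m.
\end{align*}
The map $J_M$ is natural in $M$. For the modules $(H,\rhd)$ and $(H,*)$, it gives two maps $J,\beta:P\to H\otimes_RH$:
\[
J(u\otimes v)=u_1\otimes_Ru_2\rhd v,\qquad \beta(u\otimes v)=u_1\otimes_Ru_2*v.
\]

\begin{defn}
A weak post-Hopf algebroid is {\bf nondegenerate} if $J$ is bijective.
\end{defn}

For $R=\bk$, this is the convolution invertibility of the left multiplication required of a post-Hopf algebra in \cite{LST}.

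\begin{lemma}\label{lem:J}
$H$ is nondegenerate if and only if $\beta$ is bijective. In that case every $J_M$ is bijective.
\end{lemma}
\begin{proof}
The map $\can(a\otimes b)=a_1\otimes a_2b$ on $H\otimes_RH$ has the inverse $a\otimes b\mapsto a_1\otimes S(a_2)b$, and $\beta=\can\circ J$. Moreover, $\beta$ is right $H_\rhd$-linear for multiplication in the second factor, and $J_M=\beta\otimes_{H_\rhd}\id_M$.
\end{proof}

The bijectivity of $\beta$ is Schauenburg's Hopf condition \cite{Sch} for $H_\rhd$. The next definition is \cite[Definition~2.21]{BLS}, which makes sense without an antipode. We write $r_{12}=r\otimes\id$ and $r_{23}=\id\otimes r$.

\begin{defn}
A {\bf braiding operator} on $H_\rhd$ is an $R$-bimodule map $r:P\to P$ such that $\Delta_Pr=(r\otimes_Rr)\Delta_P$ and, for all $u\in H$,
\begin{equation}\label{eq:braiding}
\begin{gathered}
\mu r=\mu,\qquad r(1\otimes u)=u\otimes1,\qquad r(u\otimes1)=1\otimes u,\\
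r(\mu\otimes\id)=(\id\otimes\mu)r_{12}r_{23},\qquad r(\id\otimes\mu)=(\mu\otimes\id)r_{23}r_{12}.
\end{gathered}
\end{equation}
\end{defn}

We obtain $r$ by transporting conjugation in $H$ along $J$. For groups and Hopf algebras this device is well known \cite{So,LYZ,GGV}; see \cite{STZ} for post-groupoids.

\begin{theorem}\label{thm:braiding}
Let $H$ be a nondegenerate weak post-Hopf algebroid, and define $c$ on $H\otimes_RH$ by $c(a\otimes b)=b_1\otimes S(b_2)ab_3$. Then $r=J^{-1}cJ$ is a bijective braiding operator on $H_\rhd$, it satisfies $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$, and
\begin{equation}\label{eq:beta-r}
\beta r(u\otimes v)=(u_1\rhd v_1)\otimes_R(u_2*v_2).
\end{equation}
\end{theorem}
\begin{proof}
Let $m$ be the product of the Hopf algebra $H$. This Hopf algebra is a group object in the category of cocommutative $R$-coalgebras, and $c$ is the map $(a,b)\mapsto(b,b^{-1}ab)$. So the identities valid for this map in every group hold for $c$. Thus $c$ is a coalgebra automorphism, it satisfies the braid equation, and $(c,m)$ satisfies Eqs.~\eqref{eq:braiding} in place of $(r,\mu)$.

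Next we show that $c$ is $H_\rhd$-linear for the diagonal action by $\rhd$. The maps $m$, $\Delta$, $\varepsilon$ and the unit are $H_\rhd$-linear by Definition~\ref{defn:weak}, and so is the flip by cocommutativity. Hence $\can$ and $\can^{-1}$ are $H_\rhd$-linear. Therefore so is $S$, because $S(a)=(\varepsilon\otimes\id)\can^{-1}(a\otimes1)$, and so is $c$.

The first axiom of Definition~\ref{defn:weak} and cocommutativity show that $J$ preserves coproducts. Also $mJ=\mu$, $J(1\otimes u)=1\otimes u$ and $J(u\otimes1)=u\otimes1$. Hence $r$ is a left $R$-linear bijection which commutes with $\Delta_P$ and satisfies the first line of Eqs.~\eqref{eq:braiding}. Write $\Delta_P(p)=p_1\otimes_Rp_2$. For $p=u\otimes v$ we have
\[
p*f=u\otimes v_1(f)v_2=u_1(v_1(f))u_2\otimes v_2=\mu(p_1)(f)\,p_2.
\]
Since $r$ preserves $\Delta_P$ and $\mu$, it follows that $r$ is right $R$-linear too.

By Lemma~\ref{lem:J}, the map $J_3=J_{H\otimes_RH}\circ(\id\otimes J)$ is a bijection from $H_\rhd\bmot H_\rhd\bmot H_\rhd$ to $H\otimes_RH\otimes_RH$. Naturality of $J_M$ with respect to $c$ and $m$ gives
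\[
J_3r_{23}=c_{23}J_3,\qquad J(\id\otimes\mu)=(\id\otimes m)J_3.
\]
On the other hand, for $p=u\otimes v$ and $z\in H$,
\[
J_3(p\otimes z)=u_1\otimes(u_2\rhd v_1)\otimes\big(u_3\rhd(v_2\rhd z)\big)=J(p_1)\otimes\big(\mu(p_2)\rhd z\big).
\]
As $r$ preserves $\Delta_P$ and $\mu$, and $\Delta\mu=(\mu\otimes_R\mu)\Delta_P$, this gives
\[
J_3r_{12}=c_{12}J_3,\qquad J(\mu\otimes\id)=(m\otimes\id)J_3.
\]
These four identities transfer the second line of Eqs.~\eqref{eq:braiding} and the braid equation from $c$ to $r$. Finally, $\beta r=\can\circ cJ$ and $\can(c(a\otimes b))=b_1\otimes ab_2$, which yields Eq.~\eqref{eq:beta-r}.
\end{proof}

\section{Antipodes on the universal enveloping algebras of post-Lie-Rinehart algebras}\label{sec:uea}

In this section, we first show that the enveloping algebra of a post-Lie-Rinehart algebra is always nondegenerate. Then we classify its antipodes, and finally we give criteria for their existence.

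\subsection{Universal enveloping algebras and their braiding operators}

\begin{defn}[{\cite[Definition~3.12]{BLS}}]
A {\bf post-Lie-Rinehart algebra} over $R$ is a Lie $R$-algebra $(L,[-,-])$ with a $\bk$-bilinear product $\rhd$ and an $R$-linear {\bf anchor} $\rho:L\to\Der(R)$ subject to the following conditions. Writing $x(f)=\rho(x)(f)$ and $[x,y]_\rhd=x\rhd y-y\rhd x+[x,y]$, we require
\begin{gather*}
x\rhd[y,z]=[x\rhd y,z]+[y,x\rhd z],\qquad [x,y]_\rhd\rhd z=x\rhd(y\rhd z)-y\rhd(x\rhd z),\\
\rho([x,y]_\rhd)=[\rho(x),\rho(y)],\qquad fx\rhd y=f(x\rhd y),\qquad x\rhd fy=f(x\rhd y)+x(f)y.
\end{gather*}
It is a {\bf pre-Lie-Rinehart algebra} if $[-,-]=0$.
\end{defn}

The bracket $[-,-]_\rhd$ and the anchor define a Lie-Rinehart algebra $L_\rhd$. From now on $L$ is a post-Lie-Rinehart algebra, and $H=\uu_R(L)$ is the enveloping algebra of the Lie $R$-algebra $(L,[-,-])$. Since $\mathbb Q\subseteq R$, the Poincar\'e-Birkhoff-Witt map $\Sym_R(L)\to\gr H$ is bijective whatever the $R$-module $L$ is \cite{Co,Hi}. In particular $L\subseteq H$.

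\begin{theorem}[{\cite[Theorem~3.20]{BLS}}]
The product of $L$ extends to a product $\rhd$ on $H$, with $x\rhd f=x(f)$ for $x\in L$ and $f\in R$, which makes $H$ a weak post-Hopf algebroid.
\end{theorem}

For $x\in L$, the operator $x\rhd-$ is a derivation of $H$, and $x*u=xu+x\rhd u$. We need a presentation of $H_\rhd$. It follows from the filtration argument used for $R=\bk$ in \cite{OG,ELM}.

\begin{lemma}\label{lem:presentation}
$H_\rhd$ is the enveloping algebra of the Lie-Rinehart algebra $L_\rhd$. That is, it is generated by the algebra $R$ and the vector space $L$, with defining relations
\begin{equation}\label{eq:relations}
f*x=fx,\qquad x*f-f*x=x(f),\qquad x*y-y*x=[x,y]_\rhd.
\end{equation}
It is spanned by $R$ and the products $x^1*\cdots*x^n$ with $n\geq1$ and $x^i\in L$.
\end{lemma}
\begin{proof}
The relations hold in $H_\rhd$, so there is a homomorphism $\Phi:V\to H_\rhd$ from the algebra $V$ which they define. Filter $V$ and $H$ by the number of factors from $L$. Each $x\rhd-$ preserves the filtration of $H$, so $x^1*\cdots*x^n\equiv x^1\cdots x^n$ modulo lower terms. Hence the composite of the natural surjection $\Sym_R(L)\to\gr V$ with $\gr\Phi$ is the Poincar\'e-Birkhoff-Witt bijection. So $\gr\Phi$ and $\Phi$ are bijective. The last claim follows from Eqs.~\eqref{eq:relations}.
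\end{proof}

\begin{theorem}\label{thm:uea-braiding}
For every post-Lie-Rinehart algebra $L$, the weak post-Hopf algebroid $\uu_R(L)$ is nondegenerate. Hence its Grossman-Larson bialgebroid has a canonical bijective braiding operator $r$ satisfying the braid equation. Moreover, $r^2=\id$ if and only if $L$ is a pre-Lie-Rinehart algebra.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:presentation}, the bijectivity of $\beta$ is \cite[Example~2]{KK}. We recall why no assumption on $L$ is needed. The operators
\[
(u\otimes v)\lhd f=u*f\otimes v,\qquad (u\otimes v)\lhd x=u*x\otimes v-u\otimes x*v
\]
are well defined on $P$ and respect Eqs.~\eqref{eq:relations}, so they make $P$ a right $H_\rhd$-module. By induction on the filtration, it is generated by $1\otimes H$. The map $\beta$ carries this action to right multiplication in the first factor of $H\otimes_RH$. Hence $u\otimes_Rv\mapsto(1\otimes v)\lhd u$ is a surjective right inverse of $\beta$, and $\beta$ is bijective. Now apply Lemma~\ref{lem:J} and Theorem~\ref{thm:braiding}.

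If $[-,-]=0$, then $H$ is commutative and $c$ is the flip, so $r^2=\id$. Conversely, for $x,y\in L$ we have $c(x\otimes y)=y\otimes x+1\otimes[x,y]$, and therefore $(\id\otimes\varepsilon)c^2(x\otimes y)=[x,y]$. This vanishes if $c^2=\id$.
\end{proof}

\subsection{The classification of antipodes}

\begin{defn}
The {\bf anchor ideal} $I\subseteq R$ consists of the finite sums $\sum_iy_i(f_i)$ with $y_i\in L$ and $f_i\in R$. A {\bf divergence} on $L$ is a linear map $D:L\to R$ such that
\begin{equation}\label{eq:leibniz}
D(fx)=fD(x)+x(f).
\end{equation}
Its {\bf curvature} is $\kappa_D(x,y)=x(D(y))-y(D(x))-D([x,y]_\rhd)$. It is {\bf flat} if $\kappa_D=0$.
\end{defn}

The set $I$ is an ideal because $\rho$ is $R$-linear, and it is stable under $L$. The curvature is $R$-bilinear (cf.\ \cite{Ro}), since
\[
\kappa_D(x,fy)-f\kappa_D(x,y)=x(y(f))-y(x(f))-[x,y]_\rhd(f)=0.
\]
We write $Z^n(L_\rhd;I)$ and $H^n(L_\rhd;I)$ for the cocycles and the cohomology of the complex of alternating $R$-multilinear maps from $L_\rhd$ to $I$, with the Chevalley-Eilenberg differential $d$.

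We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $L$ be any post-Lie-Rinehart algebra. The antipodes of $H=\uu_R(L)$ are in bijection with the flat divergences $D$ on $L$ such that $D(L)\subseteq I$. The antipode attached to $D$ is the involution determined by
\begin{equation}\label{eq:theta}
\theta_D(f)=f,\qquad \theta_D(x)=-x-D(x),\qquad f\in R,\ x\in L.
\end{equation}
In particular, $H$ is a post-Hopf algebroid if and only if such a $D$ exists. More precisely:
\begin{enumerate}[\rm(i)]
\item Let $\theta$ be an anti-automorphism of $H_\rhd$ which fixes $R$ pointwise and satisfies Eq.~\eqref{eq:A1}. Then $\theta=\theta_D$ for a unique flat divergence $D$. If, for each $x\in L$, some representative of $\Delta(x)$ satisfies Eq.~\eqref{eq:A2}, then $D(L)\subseteq I$.
\item Let $D$ be a flat divergence with $D(L)\subseteq I$. Then $\theta=\theta_D$ is an antipode, and the section $\gamma$ can be chosen so that also
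\begin{equation}\label{eq:A4}
\beta\big(u'\bmot\theta(u'')\big)=u\otimes_R1,\qquad u\in H.
\end{equation}
If $L$ is projective, $\gamma\Delta$ can in addition be taken $R$-linear, with $R$ acting on the first factor of $H\otimes H$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with the computation of \cite[Proposition~3.11]{KP}. Let $D:L\to R$ be any linear map, and define $\theta$ on $R$ and $L$ by Eq.~\eqref{eq:theta}. Then in $H_\rhd$,
\begin{align}
\theta(x)*f&=-fx-fD(x)-x(f),\notag\\
f*\theta(x)-\theta(x)*f&=x(f),\label{eq:comm}\\
\theta(y)*\theta(x)-\theta(x)*\theta(y)&=-[x,y]_\rhd-x(D(y))+y(D(x)).\notag
\end{align}
By Lemma~\ref{lem:presentation}, $\theta$ extends to an anti-homomorphism $\theta_D$ of $H_\rhd$ if and only if $D$ is a flat divergence. In that case $\theta_D^2$ fixes the generators, so $\theta_D$ is an involution.

\medskip
(i) For $x\in L$, Eq.~\eqref{eq:A1} says that $\theta(x)+x=\varepsilon(\theta(x))\in R$. So $\theta=\theta_D$ with $D=-\varepsilon\theta|_L$, and $D$ is a flat divergence. Every representative of $\Delta(x)$ has the form
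\[
x\otimes1+1\otimes x+\sum_i(f_ia_i\otimes b_i-a_i\otimes f_ib_i).
\]
Put $z_i=a_i*\theta(b_i)$. Then Eq.~\eqref{eq:A2} reads $D(x)=\sum_i(f_i*z_i-z_i*f_i)$. Applying $\varepsilon$, we get
\[
D(x)=\sum_i\big(f_i\varepsilon(z_i)-z_i(f_i)\big).
\]
The expression $f\varepsilon(z)-z(f)$ vanishes for $z\in R$. For $z=x^1*\cdots*x^n$ with $n\geq1$, it equals $-x^1(\cdots x^n(f))\in I$. Such elements $z$ span $H$, so $D(x)\in I$.

\medskip
(ii) First we check Eq.~\eqref{eq:A1}. It holds on $R$. Suppose that it holds for $u$, and let $g=\varepsilon(\theta(u))$ and $v=u*x$ with $x\in L$. Then $\Delta(v)=u_1*x\otimes_Ru_2+u_1\otimes_Ru_2*x$, so
\[
\theta(v_1)*v_2=\theta(x)*g+g*x=-x(g)-D(x)g.
\]
By Eq.~\eqref{eq:bialg}, $\varepsilon(\theta(v))=\varepsilon(\theta(x)*g)$ has the same value. So Eq.~\eqref{eq:A1} holds on $H$ by induction.

For the other identities, we show that good representatives can be multiplied. (For a related use of subalgebras of $H\otimes H$, see \cite{SS}.) The algebra $H_\rhd\otimes H_\rhd$ acts on $H\otimes_RH$ by right multiplication in each factor, and $\pi$ is linear for this action. The action commutes with the diagonal left action $u\cdot(a\otimes_Rb)=u_1*a\otimes_Ru_2*b$. Define $\lambda:H\otimes H\to H\otimes_RH$ by
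\[
\lambda(a\otimes b)=\beta\big(a\bmot\theta(b)\big)=a\cdot\big(1\otimes_R\theta(b)\big).
\]
Let $T$ be the subspace of the product algebra $H_\rhd\times(H_\rhd\otimes H_\rhd)$ consisting of the pairs $(u,w)$ such that
\begin{equation}\label{eq:T}
\pi(w)=\Delta(u),\qquad \pi\big((\theta\otimes\theta)(w)\big)=\Delta(\theta(u)),\qquad \lambda(w)=u\otimes_R1.
\end{equation}

We claim that $T$ is a subalgebra. Let $(u,w)$ and $(v,\tilde w)$ be in $T$. Then
\[
\pi(w\tilde w)=\Delta(u)\tilde w=u\cdot\pi(\tilde w)=\Delta(u*v).
\]
The same computation applies to $(\theta\otimes\theta)(w\tilde w)=(\theta\otimes\theta)(\tilde w)\,(\theta\otimes\theta)(w)$, and gives the second condition. For the third, write $w=\sum_ja_j\otimes b_j$. Then
\[
\lambda(w\tilde w)=\sum_ja_j\cdot\big(\lambda(\tilde w)(1\otimes\theta(b_j))\big)=\sum_ja_j\cdot\big(v\otimes_R\theta(b_j)\big)=\lambda(w)(v\otimes1)=u*v\otimes_R1.
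\]
This proves the claim.

Clearly $(f,f\otimes1)\in T$ for $f\in R$. Now let $x\in L$. By hypothesis we may write $D(x)=\sum_iy_i(f_i)$. Put
\[
w_x=x\otimes1+1\otimes x+\sum_i\big(y_i\otimes f_i-f_iy_i\otimes1\big).
\]
Then $\pi(w_x)=\Delta(x)$. By Eq.~\eqref{eq:comm},
\begin{align*}
\pi\big((\theta\otimes\theta)(w_x)\big)
&=\theta(x)\otimes_R1+1\otimes_R\theta(x)+\sum_i\big(f_i*\theta(y_i)-\theta(y_i)*f_i\big)\otimes_R1\\
&=-x\otimes_R1-1\otimes_Rx-2D(x)\otimes_R1+D(x)\otimes_R1=\Delta(\theta(x)).
\end{align*}
The image of $(\id\otimes\theta)(w_x)$ in $P$ is
\[
x\otimes1-1\otimes x-D(x)\otimes1+\sum_i(y_i*f_i-f_iy_i)\otimes1=x\otimes1-1\otimes x,
\]
and $\beta$ sends this to $x\otimes_R1$. Hence $(x,w_x)\in T$.

Since $R$ and $L$ generate $H_\rhd$, the first projection $T\to H$ is surjective. Choose a linear section $u\mapsto(u,\tilde\Delta(u))$. As $\Delta$ is injective, there is a linear section $\gamma$ of $\pi$ with $\gamma\Delta=\tilde\Delta$. The last two conditions in \eqref{eq:T} are Eqs.~\eqref{eq:A3} and \eqref{eq:A4}. Applying $\varepsilon\otimes\id$ to Eq.~\eqref{eq:A4} gives Eq.~\eqref{eq:A2}. So $\theta$ is an antipode.

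Finally, $T\to H$ is $R$-linear if $f$ acts on $T$ by left multiplication by $(f,f\otimes1)$. If $L$ is projective, then so is each $\Sym^n_R(L)$, and hence so is $H$. The section can then be chosen $R$-linear.
\end{proof}

\begin{coro}\label{coro:unique}
The set of antipodes of $\uu_R(L)$ is either empty or an affine space over $Z^1(L_\rhd;I)$. It has exactly one element if and only if $\rho=0$.
\end{coro}
\begin{proof}
Two divergences with values in $I$ differ by some $\omega\in\Hom_R(L,I)$, and $\kappa_{D+\omega}=\kappa_D+d\omega$. If $\rho=0$, then $I=0$ and $D=0$ is the only solution. If $\rho\neq0$, then for some $f$ the map $x\mapsto x(f)$ is a nonzero element of $Z^1(L_\rhd;I)$.
\end{proof}

\begin{remark}
By Eq.~\eqref{eq:A4}, $\beta^{-1}(z\otimes_Rv)=z'\bmot\theta(z'')*v$. Substituting this into Eq.~\eqref{eq:beta-r} gives the formula for the braiding operator in \cite[Theorem~2.24]{BLS}. So that operator, evaluated with these representatives, does not depend on $\theta$.
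\end{remark}

\begin{exam}
Let $\frakg$ be a post-Lie algebra such that $(\frakg,[-,-]_\rhd)$ acts on $R$ by derivations. The {\bf action post-Lie-Rinehart algebra} \cite[Proposition~3.16]{BLS} is $R\otimes\frakg$, with the $R$-bilinear bracket and $f\xi\rhd g\eta=f\xi(g)\eta+fg(\xi\rhd\eta)$. The divergence $D(f\xi)=\xi(f)$ has values in $I$. It is flat because $\kappa_D$ vanishes on $\frakg$. This recovers the antipode of \cite[Corollary~3.22]{BLS}.

For instance, take $R=\bk[t,t^{-1}]$ and $L=R\partial_t$ with $f\partial_t\rhd g\partial_t=f\partial_t(g)\partial_t$. The antipodes are given by $\theta(\partial_t)=-\partial_t-p$, where $p\in R$ is arbitrary. The values $p=0$ and $p=-t^{-1}$ come from the two presentations $\frakg=\bk\partial_t$ and $\frakg=\bk t\partial_t$. Thus uniqueness fails even among the antipodes constructed in \cite{BLS}.
\end{exam}

\subsection{Existence of antipodes}

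\begin{theorem}\label{thm:obstruction}
If $L$ is a projective $R$-module, there is a canonical class $o(L)\in H^2(L_\rhd;I)$ such that $\uu_R(L)$ is a post-Hopf algebroid if and only if $o(L)=0$.
\end{theorem}
\begin{proof}
Choose $e_i\in L$ and $\xi^i\in\Hom_R(L,R)$ such that $x=\sum_i\xi^i(x)e_i$, the sum being finite for each $x$. Then $D(x)=\sum_ie_i(\xi^i(x))$ is a divergence with values in $I$. Its curvature is $R$-bilinear. It is closed, being the Chevalley-Eilenberg coboundary of the $\bk$-linear map $D:L\to I$. The other divergences with values in $I$ are $D+\omega$ with $\omega\in\Hom_R(L,I)$, and their curvatures are $\kappa_D+d\omega$. So $o(L)=[\kappa_D]$ is well defined, and Theorem~\ref{thm:main} applies.
\end{proof}

When $L$ is finitely generated and projective, the $R$-linear map $B_x:y\mapsto y\rhd x$ has a trace. We put
\[
\Div(x)=\tr(B_x).
\]
This is the divergence used in the theory of aromatic series \cite{FMM,Ra,BMV}. Its flatness is an instance of the correspondence with flat connections on the top exterior power \cite{Hu,GMM}; we give a direct proof.

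\begin{lemma}\label{lem:Div}
If $L$ is finitely generated and projective, then $\Div$ is a flat divergence.
\end{lemma}
\begin{proof}
We have $B_{fx}(y)=fB_x(y)+y(f)x$, and the trace of $y\mapsto y(f)x$ is $x(f)$. This proves Eq.~\eqref{eq:leibniz}.

Suppose that a linear map $N:L\to L$ satisfies $N(fy)=fN(y)+x(f)y$. Then $\tr[N,B]=x(\tr B)$ for all $B\in\End_R(L)$. Indeed, it suffices to take $B=\xi(-)e$. Then $[N,B]=\eta(-)e+\xi(-)N(e)$ with the $R$-linear form $\eta(y)=x(\xi(y))-\xi(N(y))$, and the trace is $x(\xi(e))$.

This applies to $N_x=x\rhd-+[x,-]$ and to $Q_x=[x,-]_\rhd$. Both $N$ and $Q$ are representations of $L_\rhd$ by the post-Lie identities, and $B_x=N_x-Q_x$. Hence
\[
B_{[x,y]_\rhd}=[N_x,N_y]-[Q_x,Q_y]=[N_x,B_y]-[Q_y,B_x].
\]
Taking traces gives $\kappa_{\Div}=0$.
\end{proof}

\begin{prop}\label{prop:existence}
$\uu_R(L)$ is a post-Hopf algebroid in each of the following cases.
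\begin{enumerate}[\rm(a)]
\item $L$ is finitely generated and projective, and $L=IL+[L,L]_\rhd$, as happens when $I=R$. In this case $\theta_{\Div}$ is an antipode.
\item $L$ is projective and $\bigwedge^2_RL=0$.
\item $R$ is the coordinate ring of a smooth irreducible affine curve, and $L$ is arbitrary.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{lem:Div}, $\Div$ maps both $IL$ and $[L,L]_\rhd$ into $I$.

(b) The divergence in the proof of Theorem~\ref{thm:obstruction} has values in $I$, and its curvature is zero since it is alternating and $R$-bilinear.

(c) Here $R$ is a Dedekind domain and $\Der(R)$ is projective of rank one. So the Lie-Rinehart algebra $\rho(L)\subseteq\Der(R)$ is projective of rank at most one, and it has the same anchor ideal as $L$. The argument for (b) does not use $\rhd$, so it gives a flat divergence $D:\rho(L)\to I$. Then $D\rho$ is a flat divergence on $L$ with values in $I$.
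\end{proof}

Finite generation cannot be omitted in (a), even if $L$ is free and $I=R$.

\begin{exam}
Let $R=\bk[t_1,t_2,\dots]$, and put $t_j=0$ for $j\leq0$. Then $\Der(R)=\prod_iR\partial_i$ is a pre-Lie-Rinehart algebra under $X\rhd Y=\sum_iX(Y(t_i))\partial_i$. Let $L$ be the submodule generated by the $\partial_i$ and by
\[
A_n=\sum_{i\geq1}t_{i+n}\partial_i,\qquad n\in\mathbb Z.
\]
These elements form a basis of $L$, as one sees by applying a relation to $t_i$ for large $i$. The module $L$ is closed under $\rhd$: we have $X\rhd\partial_j=0$, the product $\partial_j\rhd A_n$ is $\partial_{j-n}$ or $0$, and $A_m\rhd A_n$ differs from $A_{m+n}$ in finitely many components. Also $I=R$. Since $[A_{-1},A_1]_\rhd=t_1\partial_1$, a flat divergence would satisfy
\[
1+t_1D(\partial_1)=A_{-1}(D(A_1))-A_1(D(A_{-1})).
\]
Setting all $t_i=0$ gives $1=0$. By Theorem~\ref{thm:main}(i), even Eq.~\eqref{eq:A1} alone cannot be satisfied.
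\end{exam}

\section{Antipodes for post-Lie algebroids}\label{sec:algebroid}

In this section, we apply the classification to post-Lie algebroids. A {\bf post-Lie algebroid} on a manifold $M$ is a vector bundle $A$ with a post-Lie-Rinehart structure on $L=\Gamma(A)$ over $R=C^\infty(M)$. On an affine variety, it is a finitely generated projective post-Lie-Rinehart algebra over the coordinate ring. In both cases a flat divergence exists by Lemma~\ref{lem:Div}, so only the condition $D(L)\subseteq I$ is at stake.

\subsection{The canonical antipode}

If the anchor of $A$ vanishes at $p\in M$, then $[-,-]_\rhd$ induces a Lie bracket on the fibre $A_p$.

\begin{theorem}\label{thm:algebroid}
Let $A$ be a post-Lie algebroid on a manifold $M$. Suppose that the anchor vanishes nowhere or, more generally, that the Lie algebra $A_p$ is perfect at every point $p$ where it vanishes. Then $\uu_R(L)$ is a post-Hopf algebroid with antipode $\theta_{\Div}$. In particular, the enveloping algebra of every post-Lie algebroid whose anchor has constant rank is a post-Hopf algebroid.
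\end{theorem}
\begin{proof}
The subspace $K=IL+[L,L]_\rhd$ is a submodule, since $f[x,y]_\rhd=[x,fy]_\rhd-x(f)y$. Choose finitely many generators $e_a$ of $L$ and an embedding $(f_1,\dots,f_N):M\to\mathbb R^N$. The sections $e_a(f_j)e_b$ span $A_p$ wherever the anchor is nonzero. The sections $[e_a,e_b]_\rhd$ span $A_p$ at all other points. These finitely many elements of $K$ define a surjection from a trivial bundle onto $A$, which splits. Hence $K=L$, and Proposition~\ref{prop:existence}(a) applies. An anchor of constant rank is nowhere zero or identically zero, and the latter case is covered by Corollary~\ref{coro:unique}.
\end{proof}

\subsection{Post-Lie algebroids without antipodes}

If $L$ has a basis $(e_a)$, any choice of the values $D(e_a)$ defines a unique divergence, and it is flat if and only if all $\kappa_D(e_a,e_b)$ vanish. In particular, a flat divergence on a free $L$ induces one on every localization and, in the smooth case, on every open subset.

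\begin{exam}\label{ex:plane}
Let $R=\bk[s,t]$, $\frakm=(s,t)$ and $h=s+t$. Give $R\partial_s\oplus R\partial_t$ the action pre-Lie-Rinehart structure in which all products of $\partial_s$ and $\partial_t$ are zero. Put
\[
e_1=sh\,\partial_s,\qquad e_2=h^2\partial_t.
\]
Then
\[
e_1\rhd e_1=(s+h)e_1,\qquad e_1\rhd e_2=2se_2,\qquad e_2\rhd e_1=he_1,\qquad e_2\rhd e_2=2he_2.
\]
So $L=Re_1\oplus Re_2$ is a pre-Lie algebroid of rank two on the plane, with $[e_1,e_2]_\rhd=2se_2-he_1$ and $I\subseteq\frakm^2$. Let $D$ be a flat divergence, and put $p=D(e_1)$ and $q=D(e_2)$. As $e_2(s)=0$ and $e_1(h)=sh$, flatness says that
\[
sh=2sq-hp-e_1(q)+e_2(p).
\]
If $p,q\in\frakm^2$, the right side lies in $\frakm^3$, but $sh\notin\frakm^3$. Hence $\uu_R(L)$ is not a post-Hopf algebroid.
\end{exam}

\begin{theorem}\label{thm:range}
Fix $n\geq0$, and consider the statement that the enveloping algebra of every post-Lie algebroid of rank $n$ on $M$ is a post-Hopf algebroid.
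\begin{enumerate}[\rm(i)]
\item If $M$ is a smooth manifold, the statement holds if and only if $n\leq1$ or $\dim M=0$.
\item If $M$ is a smooth irreducible affine variety and $\bk$ is algebraically closed, the statement holds if and only if $n\leq1$ or $\dim M\leq1$.
\end{enumerate}
In all other cases, there is a counterexample which is a pre-Lie algebroid on a trivial bundle.
\end{theorem}
\begin{proof}
The positive cases follow from Proposition~\ref{prop:existence}(b), (c) and, when $\dim M=0$, from Corollary~\ref{coro:unique}.

For the negative cases it suffices to treat $n=2$. Indeed, given a pre-Lie algebroid $L$ of rank two, put $\rho(x,v)=\rho(x)$ and $(x,v)\rhd(y,w)=(x\rhd y,x(w))$ on $L\oplus R^{n-2}$, where $x$ acts on $w$ componentwise. This is a pre-Lie algebroid with the same anchor ideal, and its flat divergences restrict to flat divergences on $L$.

\medskip
(i) Let $\dim M\geq1$. By Sard's theorem, we can choose $t\in R$ having $0$ as a regular value, attained at a point $p_0$. Choose a vector field $X$ with $X(t)=1$ near $p_0$. On $E=C^\infty(M,\mathbb C)=R\oplus R\ii$, put
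\[
u\rhd v=\re(u)X(v),\qquad \rho(u)=\re(u)X.
\]
This is the action pre-Lie-Rinehart algebra in which $1$ acts by $X$ and $\ii$ acts by zero. Let $\phi=(\ii-1)t^{-2}$, and let $\psi=e^\phi$, extended by zero on $t^{-1}(0)$. Then $t^{-N}\psi$ is smooth for every $N$. The module $L=\psi E$ is free with basis $\psi,\ii\psi$, because $\psi\neq0$ on a dense set. It is closed under $\rhd$, because
\[
\psi u\rhd\psi v=\psi\cdot\re(\psi u)\big(X(v)+X(\phi)v\big)
\]
and $\re(\psi u)X(\phi)$ is smooth. So $L$ is a pre-Lie algebroid of rank two. Every element of its anchor ideal $I$ is $O(|\psi|)$ near $p_0$.

Let $D$ be a flat divergence on $L$. On $\Omega=\{t>0\}$ the function $\psi$ is invertible, so $D$ induces a flat divergence on $C^\infty(\Omega,\mathbb C)$. Put $a=D(1)$ and $b=D(\ii)$ there. The equation $\kappa_D(1,\ii)=0$ gives $X(b)=0$, and Eq.~\eqref{eq:leibniz} gives
\[
D(\psi)=a\re\psi+X(\re\psi)+b\im\psi\qquad\text{on }\Omega.
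\]
Near $p_0$, the integral curve of $X$ through $p_0$ is parametrized by $t$, and $b$ has a constant value $b_0$ on its part $t>0$. The points of this part with $\cos(t^{-2})=0$ accumulate at $p_0$. At these points $\re\psi=0$ and
\[
X(\re\psi)=\re\big(X(\phi)\psi\big)=2t^{-3}\im\psi.
\]
Hence $|D(\psi)|=|b_0+2t^{-3}|\,|\psi|$ there, and $D(\psi)\notin I$. By Theorem~\ref{thm:main}, there is no antipode.

\medskip
(ii) Let $\dim M\geq2$. Take a maximal ideal $\frakm$ of the coordinate ring $R$, and elements $s,t,\ldots\in\frakm$ forming a regular system of parameters of $R'=R_\frakm$. The dual derivations $\partial_s,\partial_t$ of $R'$ commute. The formulas of Example~\ref{ex:plane} define a pre-Lie-Rinehart algebra $L'=R'e_1\oplus R'e_2$. The computation made there shows that $L'$ has no flat divergence with values in $\frakm^2R'$.

As $R$ is finitely generated, there is $g\in R\setminus\frakm$ such that $g\partial_s$ and $g\partial_t$ preserve $R$. The module $L=Rg^2e_1\oplus Rg^2e_2$ acts on $R$, and it is closed under $\rhd$ because
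\[
g^2e_a\rhd g^2e_b=2g\,e_a(g)\cdot g^2e_b+g^4(e_a\rhd e_b).
\]
Its localization at $\frakm$ is $L'$, and its anchor ideal $I$ lies in $\frakm^2R'$. A flat divergence $L\to I$ would therefore induce a flat divergence $L'\to\frakm^2R'$, which is impossible.
\end{proof}

\begin{remark}
In these examples $\Div$ is flat, so $H_\rhd$ is a Hopf algebroid in the sense of B\"ohm and Szlach\'anyi by \cite[Proposition~3.11]{KP}. The proof of Theorem~\ref{thm:main}(i) does not use Eq.~\eqref{eq:A3}. So $H_\rhd$ is the enveloping algebra of a Lie algebroid, and yet no choice of antipode and section makes it a Hopf algebroid in the sense of Lu.
\end{remark}

\section{Antipodes in geometric numerical integration}\label{sec:app}

In this section, we return to the setting that motivated \cite{BLS}. Let $M$ be a manifold of positive dimension with a flat connection $\rhd$ on $TM$ whose torsion $T$ is parallel. With the bracket $-T$ and the identity as anchor, $TM$ is a post-Lie algebroid, and $[-,-]_\rhd$ is the usual bracket of vector fields \cite{ML}. We do not assume that $M$ has a global frame. Put $R=C^\infty(M)$ and $H=\uu_R(\mathfrak X(M))$. Here $I=R$, so Theorem~\ref{thm:algebroid} and Corollary~\ref{coro:unique} give the following strengthening of \cite[Proposition~4.1]{BLS}.

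\begin{coro}
$H$ is a post-Hopf algebroid. Its antipodes correspond bijectively to the closed $1$-forms $\omega$ on $M$, by $\theta(X)=-X-\Div(X)-\omega(X)$.
\end{coro}

In backward error analysis, the Taylor series of a numerical flow with step $\tau$ is written as $\Psi=\exp^*(\tilde F)\in H[[\tau]]$, where $\tilde F\in\tau\mathfrak X(M)[[\tau]]$ is the modified vector field. The method is divergence-free if $\Div(\tilde F)=0$. The antipode turns this into a linear condition on $\Psi$, which can be tested without computing $\tilde F$. This is an algebraic form of Liouville's formula; for volume preservation of B-series in Euclidean space, see \cite{CM,IQT}.

\begin{prop}
Let $\theta=\theta_{\Div}$ and $\Psi=\exp^*(\tilde F)$. Then the series $1-\varepsilon(\theta(\Psi))$ and $\Div(\tilde F)$ have the same lowest-order term in $\tau$. In particular, $\Div(\tilde F)=0$ if and only if $\varepsilon(\theta(\Psi))=1$.
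\end{prop}
\begin{proof}
Put $g=\Div(\tilde F)$. Then $\theta(\Psi)=\exp^*(-\tilde F-g)$. Since $\varepsilon(u)=u(1)$,
\[
1-\varepsilon(\theta(\Psi))=g-\sum_{n\geq2}\frac{(-1)^n}{n!}(\tilde F+g)^{*(n-1)}(g).
\]
The operator $\tilde F+g$ is divisible by $\tau$. So the sum vanishes if $g=0$, and otherwise has higher order than $g$.
\end{proof}

\begin{thebibliography}{BMV}

\bibitem[BS]{BS} G. B\"ohm and K. Szlach\'anyi, Hopf algebroids with bijective antipodes: axioms, integrals, and duals, \emph{J. Algebra} {\bf 274} (2004), 708--750.

\bibitem[BLS]{BLS} A. Busnot Laurent, Y. Li and Y. Sheng, Post-Hopf algebroids, post-Lie-Rinehart algebras and geometric numerical integration, arXiv:2512.21971.

\bibitem[BMV]{BMV} A. Busnot Laurent, H. Munthe-Kaas and Venkatesh G. S., The free tracial post-Lie-Rinehart algebra of planar aromatic trees for the design of divergence-free Lie-group methods, arXiv:2603.28437.

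\bibitem[CM]{CM} P. Chartier and A. Murua, Preserving first integrals and volume forms of additively split systems, \emph{IMA J. Numer. Anal.} {\bf 27} (2007), 381--405.

\bibitem[Co]{Co} P. M. Cohn, A remark on the Birkhoff-Witt theorem, \emph{J. London Math. Soc.} {\bf 38} (1963), 197--203.

\bibitem[ELM]{ELM} K. Ebrahimi-Fard, A. Lundervold and H. Munthe-Kaas, On the Lie enveloping algebra of a post-Lie algebra, \emph{J. Lie Theory} {\bf 25} (2015), 1139--1165.

\bibitem[ELW]{ELW} S. Evens, J.-H. Lu and A. Weinstein, Transverse measures, the modular class and a cohomology pairing for Lie algebroids, \emph{Quart. J. Math. Oxford} {\bf 50} (1999), 417--436.

\bibitem[FMM]{FMM} G. Fl{\o}ystad, D. Manchon and H. Munthe-Kaas, The universal pre-Lie-Rinehart algebras of aromatic trees, arXiv:2002.05718.

\bibitem[GMM]{GMM} J. Grabowski, G. Marmo and P. W. Michor, Homology and modular classes of Lie algebroids, \emph{Ann. Inst. Fourier} {\bf 56} (2006), 69--83.

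\bibitem[GGV]{GGV} J. A. Guccione, J. J. Guccione and L. Vendramin, Yang-Baxter operators in symmetric categories, \emph{Comm. Algebra} {\bf 46} (2018), 2811--2845.

\bibitem[Hi]{Hi} P. J. Higgins, Baer invariants and the Birkhoff-Witt theorem, \emph{J. Algebra} {\bf 11} (1969), 469--482.

\bibitem[Hu]{Hu} J. Huebschmann, Lie-Rinehart algebras, Gerstenhaber algebras and Batalin-Vilkovisky algebras, \emph{Ann. Inst. Fourier} {\bf 48} (1998), 425--440.

\bibitem[IQT]{IQT} A. Iserles, G. R. W. Quispel and P. S. P. Tse, B-series methods cannot be volume-preserving, \emph{BIT} {\bf 47} (2007), 351--378.

\bibitem[KK]{KK} N. Kowalzig and U. Kr\"ahmer, Duality and products in algebraic (co)homology theories, \emph{J. Algebra} {\bf 323} (2010), 2063--2081.

\bibitem[KP]{KP} N. Kowalzig and H. Posthuma, The cyclic theory of Hopf algebroids, \emph{J. Noncommut. Geom.} {\bf 5} (2011), 423--476.

\bibitem[KR]{KR} U. Kr\"ahmer and A. Rovi, A Lie-Rinehart algebra with no antipode, arXiv:1308.6770.

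\bibitem[LST]{LST} Y. Li, Y. Sheng and R. Tang, Post-Hopf algebras, relative Rota-Baxter operators and solutions to the Yang-Baxter equation, \emph{J. Noncommut. Geom.} {\bf 18} (2024), 605--630.

\bibitem[Lu]{Lu} J.-H. Lu, Hopf algebroids and quantum groupoids, \emph{Internat. J. Math.} {\bf 7} (1996), 47--70.

\bibitem[LYZ]{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On the set-theoretical Yang-Baxter equation, \emph{Duke Math. J.} {\bf 104} (2000), 1--18.

\bibitem[ML]{ML} H. Munthe-Kaas and A. Lundervold, On post-Lie algebras, Lie-Butcher series and moving frames, \emph{Found. Comput. Math.} {\bf 13} (2013), 583--613.

\bibitem[OG]{OG} J.-M. Oudom and D. Guin, On the Lie enveloping algebra of a pre-Lie algebra, \emph{J. K-Theory} {\bf 2} (2008), 147--167.

\bibitem[Ra]{Ra} L. Rahm, The universal post-Lie-Rinehart algebra of planar aromatic trees, arXiv:2601.18528.

\bibitem[Ro]{Ro} A. Rovi, Hopf algebroids associated to Jacobi algebras, arXiv:1311.4181.

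\bibitem[Sch]{Sch} P. Schauenburg, Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras), \emph{Contemp. Math.} {\bf 267} (2000), 273--299.

\bibitem[STZ]{STZ} Y. Sheng, R. Tang and C. Zhu, Post-groupoids and quiver-theoretical solutions of the Yang-Baxter equation, arXiv:2410.04973.

\bibitem[SS]{SS} Z. \v{S}koda and M. Stoji\'c, Hopf algebroids with balancing subalgebra, \emph{J. Algebra} {\bf 598} (2022), 445--469.

\bibitem[So]{So} A. Soloviev, Non-unitary set-theoretical solutions to the quantum Yang-Baxter equation, \emph{Math. Res. Lett.} {\bf 7} (2000), 577--596.

\bibitem[Val]{Val} B. Vallette, Homology of generalized partition posets, \emph{J. Pure Appl. Algebra} {\bf 208} (2007), 699--725.

\end{thebibliography}

\end{document}
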